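\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{notations}{Notations}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Sign changes of cubic exponential sums]
{Sign changes of cubic exponential sums without automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Louvel proved, by the spectral theory of metaplectic forms, that the
exponential sums of $x^3-3x$ over the Eisenstein integers take each sign for
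$\gg X/\log X$ moduli of norm in $[X,2X)$ with no prime factor of norm below
$X^{1/u}$, for some $u<60$. We give a short proof, with $u=55$. The
cancellation over arithmetic progressions comes from one Weyl differencing
and a count of binary cubic forms. The sieve is Brun's, and all the constants
can be checked by hand.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Statement of the result}

Weil's theorem gives square-root cancellation in a complete exponential sum
with polynomial phase and prime modulus. It says nothing about how the
normalized sum varies with the prime. Equidistribution in this direction is
known for a few related sums, such as cubic Gauss sums \cite{HP} and Sali\'e
sums \cite{DFI}. In other cases one asks for less: the modulus may have a
bounded number of prime factors, and one looks only at the sign.

Let $R=\Z[\omega]$ with $\omega=\exp(2\pi i/3)$. For $z\in\C$, write
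$\N(z)=|z|^2$ and $e(z)=\exp(2\pi i(z+\bar z))$. We consider the sums
\[
S(a,c)=\sum_{x \bmod c} e\Big(\frac{af(x)}{c}\Big),\qquad f(x)=x^3-3x,
\qquad a,c\in R,\ c\ne0 .
\]
They are real because $f$ is odd. We prove the following theorem.

\begin{thm}\label{thm:main}
For each choice of sign and all sufficiently large $X$,
\[
\#\big\{c\in R:\ X\le \N(c)<2X,\ \ p\mid c\Rightarrow \N(p)>X^{1/55},\ \
\pm S(1,c)>0\big\}\gg \frac{X}{\log X},
\]
where $p$ denotes a prime of $R$. One may moreover require
$c\equiv1\pmod 3$.
\end{thm}

With $55$ replaced by some $u<60$, this is the main theorem of Louvel
\cite[Theorem 1.1]{Lou}, the cubic analogue of a theorem of Fouvry and Michel
on Kloosterman sums \cite{FM07}. Like Livn\'e and Patterson \cite{LP}, Louvel
converts $S(1,c)$ into a Kloosterman sum twisted by the cubic symbol. He then
uses the Bruggeman--Kuznetsov formula for cubic metaplectic forms over
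$\Q(\omega)$, the cubic Shimura correspondence, the Gelbart--Jacquet bound,
and the \emph{crible \'etrange} of \cite{FM07}.

Mao \cite{Mao} recently found another approach to the first moment of these
sums, through the adelic Weil representation and Eisenstein series on
$\mathrm{SL}_2$. He obtains the analogue of Theorem \ref{thm:main} over $\Z$
with an unspecified $u$. Over other number fields he obtains sign changes with
no condition on the prime factors.

The proof below uses no automorphic forms. It quotes four standard results,
all of which are also used in \cite{Lou}: Weil's bound, the prime ideal
theorem, the large sieve, and the following vertical Sato--Tate law.

\begin{thm}[Katz]\label{thm:katz}
Let $\phi$ be continuous on $[-2,2]$. As $\N(p)\to\infty$ through primes of
$R$ of degree one,
\[
\frac1{\N(p)-1}\sum_{\substack{a\bmod p\\ p\nmid a}}
\phi\Big(\frac{S(a,p)}{|p|}\Big)\longrightarrow
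\frac2\pi\int_0^\pi \phi(2\cos\theta)\sin^2\theta\,d\theta .
\]
\end{thm}

See \cite[Theorem 7.10.5 and \S7.10.6]{Katz}. The underlying monodromy theorem
is also stated in \cite[Theorem 6.3]{KS}.

\subsection{Outline of the proof}

Let $\M$ be the set of $c\in R$ with $c\equiv1\pmod3$ and $2\nmid c$. Every
ideal prime to $6$ has exactly one generator in $\M$, so the elements of $\M$
factor uniquely into primes of $\M$. From now on $c$, $d$ and the prime $p$
belong to $\M$. Put $s(a,c)=S(a,c)/|c|$. Fix a smooth function $g$ with
compact support in $(1,2)$, such that $0\le g\le1$ and $\int g\ge 9/10$. The
main step is an estimate for
\[
T(d)=\sum_{c\equiv0\ (\mathrm{mod}\ d)} s(1,c)\,g\Big(\frac{\N(c)}X\Big).
\]

\begin{thm}\label{thm:level}
For $1\le D\le X^{1/3}$ and every $\eps>0$,
\[
\sum_{\N(d)\le D}\mu^2(d)\,|T(d)|\ll X^{5/6+\eps}D^{1/2}.
\]
\end{thm}

The starting point is that $((y+tn)^3-y^3)/n$ is a quadratic form in $(y,n)$.
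This makes $T(d)$ an average over $t$ of quadratic Weyl sums. Differencing
bounds such a sum by a count of binary cubic forms with a multiple zero modulo
$d$. Then $d$ divides the discriminant of the form, and the divisor bound
handles the sum over $d$.

Call $c$ \emph{rough} if all its prime factors have norm greater than
$X^{1/55}$. For large $X$, Theorem \ref{thm:level} and Brun's sieve will give
\begin{equation}\label{eq:upper}
\Big|\sum_{c\ \mathrm{rough}} s(1,c)\,g\Big(\frac{\N(c)}X\Big)\Big|
\le\frac1{25}\,\frac X{\log X},
\end{equation}
while Theorem \ref{thm:katz} and the large sieve will give
\begin{equation}\label{eq:lower}
\sum_{c\ \mathrm{rough}} |s(1,c)|\,g\Big(\frac{\N(c)}X\Big)
\ge\frac1{20}\,\frac X{\log X}.
\end{equation}
Hence the sum of $(|s(1,c)|\pm s(1,c))\,g(\N(c)/X)$ over rough $c$ is at least
$X/(100\log X)$. A nonzero term has $X<\N(c)<2X$ and $\pm S(1,c)>0$. Such a
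$c$ has at most $55$ prime factors, so the term is at most $2^{56}$ by Lemma
\ref{lem:weil} below. Theorem \ref{thm:main} follows.

\begin{remark}
(1) The passage to quadratic sums (Lemma \ref{lem:identity}) is a classical
form of Mao's identity \cite[Propositions 2.3 and 2.4]{Mao}, with the divisor
$d$ inserted. The theta function behind it is that of the cubic lifting
\cite{GRS,MR}. Differencing and lattice reduction are standard tools for theta
sums. The new point is to apply them here and to sum over $d$ by means of the
discriminant. This gives the level $X^{1/3-\eps}$, which is enough for $u<60$.

(2) The comparison of \eqref{eq:upper} with \eqref{eq:lower}, and the use of
three primes and the large sieve for \eqref{eq:lower}, are due to Fouvry and
Michel \cite{FM03,FM07}. We replace their inclusion--exclusion step by the
inequality $v\ge1+\log v$. Combinatorial sieves whose defect is estimated in
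absolute value are applied to Kloosterman sums by Matom\"aki and Xi
\cite[\S2.2]{MX} and by Hu, Liu and Zhang \cite[\S3]{HLZ}. Section
\ref{sec:sieve} is close to the latter argument, with Brun's truncation and
explicit constants.

(3) The spectral method says more about $T(d)$ than Theorem \ref{thm:level}
does. It isolates a main term and allows $D$ close to $X^{1/2}$
\cite[Theorem 1.3]{Lou}. We neither use nor reprove these facts.
\end{remark}

Section \ref{sec:weyl} passes from cubic sums to binary cubic forms, and
Section \ref{sec:forms} contains the two lemmas needed to count them. Theorem
\ref{thm:level} is proved in Section \ref{sec:level}. The bounds
\eqref{eq:upper} and \eqref{eq:lower} are proved in Sections \ref{sec:sieve}
and \ref{sec:vertical}.

\begin{notations}
We write $\mu$ and $\Lambda$ for the M\"obius and von Mangoldt functions of
$\M$, and $\nu(c)$ for the number of distinct primes dividing $c$. In
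$s(\bar n,c)$ the bar denotes an inverse modulo $c$. Integrals over $\C$ use
Lebesgue measure. The lattice dual to $R$ under $e(xy)$ is $R/\sqrt{-3}$, so
$x\mapsto e(x/c)$ is a primitive additive character modulo $c$. The prime
ideal theorem and Mertens' formula read
\[
\sum_{\N(n)\le x}\Lambda(n)\sim x,\qquad
\sum_{\N(p)\le x}\frac1{\N(p)}=\log\log x+\mathrm{const}+o(1).
\]
Both remain true if only primes of degree one are counted. Implied constants
depend at most on $\eps$ and on the fixed smooth weights.
\end{notations}

\section{Cubic sums and quadratic Weyl sums}\label{sec:weyl}

For coprime $c_1,c_2$, the Chinese remainder theorem gives
\begin{equation}\label{eq:mult}
s(a,c_1c_2)=s(a\bar c_2,c_1)\,s(a\bar c_1,c_2).
\end{equation}

\begin{lemma}\label{lem:weil}
If $a$ is prime to $c$, then $|s(a,c)|\le2^{\nu(c)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:mult} we may take $c=p^k$. The case $k=1$ is Weil's bound
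\cite{Weil}. Let $k\ge2$ and $m=\lfloor k/2\rfloor$. Averaging over the shifts
of $x$ by multiples of $p^{k-m}$ leaves only those $x$ with
$p^m\mid f'(x)=3(x^2-1)$. These are $x=\pm1+p^mv$ with $v$ modulo $p^{k-m}$,
and for them $f(x)\equiv\mp2\pm3p^{2m}v^2\pmod{p^k}$. The sum over $v$ has
constant terms if $k$ is even, and is a multiple of a quadratic Gauss sum if
$k$ is odd. For each of the two signs its modulus is $|p|^k$.
\end{proof}

Put $Z=X^{1/6}$, fix $W\in C_c^\infty(\C)$ with $\int W=1$, and define
\[
V(\xi,\eta)=|\xi|\,g(|\xi|^2)\,W(\eta)\,
e\Big(-\frac{\eta^3-3Z^{-2}\eta}{\xi}\Big),\qquad \xi,\eta\in\C,
\]
with $V(0,\eta)=0$. This function is supported in a fixed compact set, and
each of its derivatives is bounded independently of $X\ge1$. For $t\in\C$ let
\begin{gather*}
Q_t(y,n)=3ty^2+3t^2yn+t^3n^2,\\
\Theta_d(t)=\sum_{n\in\M}\sum_{y\in R}
V\Big(\frac{dn}{Z^3},\frac{y+tn}Z\Big)\,e\Big(\frac{Q_t(y,n)}d\Big).
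\end{gather*}

\begin{lemma}\label{lem:identity}
We have
\[
T(d)=\frac Z{\N(d)}\int_{\C/dR}\Theta_d(t)\,e\Big(-\frac{3t}d\Big)\,dt .
\]
\end{lemma}

\begin{proof}
Since $f(y+tn)-f(y)=n(Q_t(y,n)-3t)$, the integrand equals
\[
\sum_{n\in\M}\frac{|dn|}{Z^3}\,g\Big(\frac{\N(dn)}X\Big)
\sum_{y\in R}W\Big(\frac{y+tn}Z\Big)\,e\Big(-\frac{f(y)}{dn}\Big).
\]
This is $dR$-periodic in $t$. Split $y$ into classes modulo $dn$. In each
class, the sum over $y$ unfolds the integral over $\C/dR$ into
$\int_\C W((y+tn)/Z)\,dt=Z^2/|n|^2$. The sum over the classes is
$S(-1,dn)=S(1,dn)$. The integral is therefore $\N(d)Z^{-1}T(d)$.
\end{proof}

For a binary form $F$, let $\|F\|$ be the largest modulus of its coefficients.
For a $2\times2$ matrix $A$, let $F\circ A$ be the form $v\mapsto F(Av)$. Let
$\mathcal C$ be the additive group of binary cubic forms with coefficients in
$R$. Until the end of Section \ref{sec:level}, $B$ is a parameter with
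$1\le B\le Z$, and
\[
L=\frac ZB,\qquad
A_t=\begin{pmatrix}1&t\\0&1\end{pmatrix}
\begin{pmatrix}L^{-1}&0\\0&L\end{pmatrix}.
\]
If $F$ is cubic and $P(x)=F(x,1)$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\|F\circ A_t\|=\max_{0\le i\le3}L^{3-2i}\,\frac{|P^{(i)}(t)|}{i!}.
\end{equation}

\begin{lemma}\label{lem:weyl}
If $B^2\le|d|<2B^2$, then uniformly for $t\in\C$,
\[
|\Theta_d(t)|^2\ll\frac{Z^8}{B^4}
\sum_{\substack{F\in\mathcal C\\ \nabla F(0,1)\equiv0\ (\mathrm{mod}\ d)}}
\Big(1+\frac{\|F\circ A_t\|}B\Big)^{-9}.
\]
\end{lemma}

\begin{proof}
Expand the square, and call the two pairs of variables $(y+h,n+k)$ and
$(y,n)$. This gives
\[
|\Theta_d(t)|^2\le\sum_{h,k\in R}\Big|
\sum_{\substack{y\in R\\ n,\,n+k\in\M}}
U_{h,k}\Big(\frac{dn}{Z^3},\frac{y+tn}Z\Big)\,e(\alpha y+\beta n)\Big|,
\]
where $\alpha=(6th+3t^2k)/d$, $\beta=(3t^2h+2t^3k)/d$, and
\[
U_{h,k}(\xi,\eta)=V\Big(\xi+\frac{dk}{Z^3},\,\eta+\frac{h+tk}Z\Big)\,
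\overline{V(\xi,\eta)}.
\]
The functions $U_{h,k}$ have uniformly bounded supports and derivatives. They
vanish identically unless
\begin{equation}\label{eq:support}
|k|\ll BL^3,\qquad |h+tk|\ll BL .
\end{equation}

The inner sum runs over a union of cosets of $(6R)^2$, whose dual lattice lies
in $(\frac1{18}R)^2$. Apply Poisson summation to each coset, and use the
variables $\xi=dn/Z^3$ and $\eta=(y+tn)/Z$ in the Fourier integrals. By the
rapid decay of the Fourier transform of $U_{h,k}$, the inner sum is
\[
\ll\frac{Z^8}{|d|^2}\sum_{r_1,r_2\in\frac1{18}R}
\Big(1+Z|\alpha+r_1|+\frac{Z^3}{|d|}\,
\big|t(\alpha+r_1)-\beta-r_2\big|\Big)^{-9}.
\]
Now put $P(x)=kx^3+3hx^2+dr_1x-dr_2$. Then
\begin{align*}
P(t)&=d\,\big(t(\alpha+r_1)-\beta-r_2\big), & P'(t)&=d\,(\alpha+r_1),\\
P''(t)&=6(h+tk), & P'''(t)&=6k .
\end{align*}
Let $F$ be the cubic form with $F(x,1)=18P(x)$. It belongs to $\mathcal C$,
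satisfies $\nabla F(0,1)\equiv0\pmod d$, and determines $(h,k,r_1,r_2)$. We
have $Z/|d|\asymp L/B$ and $Z^3/|d|^2\asymp L^3/B$. So by \eqref{eq:taylor}
and \eqref{eq:support}, the summand is $\ll(1+\|F\circ A_t\|/B)^{-9}$.
\end{proof}

\section{Lattices and binary cubic forms}\label{sec:forms}

The region $\|F\circ A_t\|\le B$ is long and thin. A change of variables in
$\mathrm{SL}_2(R)$ corrects this for most $t$. Let $1/Y(t)$ be the Euclidean
length of a shortest nonzero vector in the lattice
\[
A_t^{-1}R^2=\big\{(L(a-tq),\,q/L):\ a,q\in R\big\}\subset\C^2 .
\]
The function $Y$ is continuous and $R$-periodic.

\begin{lemma}\label{lem:reduction}
(i) We have $Y=Y(t)\gg1$ and $A_t=\gamma\,\mathrm{diag}(Y,Y^{-1})\,\kappa$,
where $\gamma\in\mathrm{SL}_2(R)$ and $\kappa\in\mathrm{SL}_2(\C)$ has entries
$O(1)$.

(ii) We have $\int_{\C/R}Y(t)^4\,dt\ll\log 2L$.
\end{lemma}

\begin{proof}
Since $R$ is principal, a shortest vector $v_1$ is the first column of a
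matrix $(v_1,v_2)=A_t^{-1}\gamma$ with $\gamma\in\mathrm{SL}_2(R)$. This matrix
has determinant $1$, so the component of $v_2$ orthogonal to $\C v_1$ has
length $Y$. Every complex number is within $1/\sqrt3$ of $R$. After subtracting
from $v_2$ an element of $Rv_1$, we therefore have
\[
Y^{-2}\le|v_2|^2\le Y^2+\tfrac13Y^{-2}.
\]
Thus $Y^4\ge2/3$ and $|v_2|\ll Y$. This proves (i), with
$\kappa^{-1}=(Yv_1,Y^{-1}v_2)$.

Suppose that $Y(t)\ge\lambda>1$. Then some $(a,q)\ne(0,0)$ satisfies
$|q|\le L/\lambda$ and $|a-tq|\le1/(L\lambda)<1$. This forces $q\ne0$, and
hence $\lambda\le L$. There are $O(L^2\lambda^{-2})$ choices of $q$.
Multiplication by $q$ preserves the measure of $\C/R$, so each choice confines
$t$ to a set of measure $O(L^{-2}\lambda^{-2})$. The set where $Y\ge\lambda$
therefore has measure $O(\lambda^{-4})$, and it is empty for $\lambda>L$.
Integrating against $4\lambda^3\,d\lambda$ gives (ii).
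\end{proof}

For $G\in\mathcal C$, let $\Delta(G)$ be its discriminant, and let $(d,G)$ be a
greatest common divisor of $d$ and the coefficients of $G$. Put
\[
E(d)=\sum_{\substack{G\in\mathcal C,\ \|G\|\le B\\ d\mid\Delta(G)}}
\N\big((d,G)\big).
\]

\begin{lemma}\label{lem:count}
We have $\sum_{|d|<2B^2}E(d)\ll B^{8+\eps}$.
\end{lemma}

\begin{proof}
For every $H>0$, the number of nonzero vectors of length at most $H$ in $R^k$
is $O(H^{2k})$. In particular, the form $G=0$ contributes
$\sum_d\N(d)\ll B^8$. For $G\ne0$, let $m$ be a greatest common divisor of its
coefficients.

If $\Delta(G)\ne0$, the divisor bound leaves $O(B^\eps)$ choices for $d$. These
forms contribute
\[
\ll B^\eps\sum_{0\ne m\in R}\N(m)\,(B/|m|)^8\ll B^{8+\eps}.
\]

A nonzero form with $\Delta(G)=0$ contributes at most
\[
\sum_{m'\mid m}\N(m')\,\#\{d:\ |d|<2B^2,\ m'\mid d\}\ll B^{4+\eps}.
\]
Its multiple zero is unique, and so is defined over $\Q(\omega)$. By Gauss's
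lemma, $G=\ell_1^2\ell_2$ with linear forms $\ell_1,\ell_2$ over $R$. By
homogeneity and compactness, $\|\ell_1\|^2\|\ell_2\|\ll\|G\|\le B$. The number
of such $G$ is thus $\ll\sum_{\ell_1\ne0}(B/\|\ell_1\|^2)^4\ll B^4$, and
together they contribute $O(B^{8+\eps})$.
\end{proof}

\section{Cancellation over arithmetic progressions}\label{sec:level}

We now prove Theorem \ref{thm:level}. By dyadic subdivision, it is enough to
treat the square-free $d$ with $B^2\le|d|<2B^2$, where $1\le B^4\le D$. All
sums over $d$ in this section have this range. Let $\mathcal F$ be a
fundamental parallelogram for $R$. Lemma \ref{lem:identity} gives
\begin{equation}\label{eq:start}
\sum_d|T(d)|\ll\frac Z{B^4}\int_{\mathcal F}\
\sum_d\sum_{j\bmod d}|\Theta_d(t+j)|\,dt .
\end{equation}

Fix $t\in\mathcal F$, and take $\gamma$ and $Y$ from Lemma
\ref{lem:reduction}. Apply Lemma \ref{lem:weyl} at the point $t+j$, and
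substitute
\[
G=F\circ\Big(\begin{pmatrix}1&j\\0&1\end{pmatrix}\gamma\Big)
=\sum_{i=0}^3G_i\,x_1^ix_2^{3-i}.
\]
Then $\|F\circ A_{t+j}\|\asymp\max_i Y^{2i-3}|G_i|$, and $G$ runs over the
additive group
\[
\mathcal C_{d,j}=\{G\in\mathcal C:\ \nabla G(w_j)\equiv0\ (\mathrm{mod}\ d)\},
\qquad w_j=\gamma^{-1}\begin{pmatrix}-j\\1\end{pmatrix}.
\]
Let $n_{d,j}$ be the number of $G\in\mathcal C_{d,j}$ with $\|G\|\le B$, the
zero form included.

Tile the coefficient space $\C^4$ by cubes of side $B/2$. Two points of
$\mathcal C_{d,j}$ in one cube differ by a form counted in $n_{d,j}$, so each
cube contains at most $n_{d,j}$ such points. For $H\ge1$, the condition
$\|F\circ A_{t+j}\|\le HB$ implies
\[
|G_0|\ll HBY^3,\qquad |G_1|\ll HBY,\qquad |G_2|,\ |G_3|\ll HB,
\]
since $Y\gg1$. This region meets $O(H^8Y^8)$ cubes. Summing over
$H=1,2,4,\dots$ with the weight $H^{-9}$, we find
\begin{equation}\label{eq:theta}
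|\Theta_d(t+j)|^2\ll Z^8B^{-4}\,Y^8\,n_{d,j}.
\end{equation}

Next, fix $G\in\mathcal C$ and count the $j$ modulo $d$ with
$G\in\mathcal C_{d,j}$. Let $p\mid d$. Distinct $j$ modulo $p$ give distinct
points $w_j$ of $\mathbb P^1(R/p)$. As $p\nmid3$, the condition
$\nabla G(w_j)\equiv0\pmod p$ says that $w_j$ is a multiple zero of $G$ modulo
$p$. This requires $p\mid\Delta(G)$, and it holds for at most one $j$ modulo
$p$ unless $G\equiv0\pmod p$. Since $d$ is square-free, the number of $j$ is at
most $\N((d,G))$, and it is zero unless $d\mid\Delta(G)$. Hence
\begin{equation}\label{eq:sumj}
\sum_{j\bmod d}n_{d,j}\le E(d).
\end{equation}

There are $O(B^8)$ pairs $(d,j)$. By the Cauchy--Schwarz inequality,
\eqref{eq:theta}, \eqref{eq:sumj} and Lemma \ref{lem:count},
\[
\sum_d\sum_{j\bmod d}|\Theta_d(t+j)|
\ll B^4\big(Z^8B^{-4}\,Y^8\,B^{8+\eps}\big)^{1/2}
\le Z^4B^{6+\eps}\,Y(t)^4 .
\]
We insert this in \eqref{eq:start} and use Lemma \ref{lem:reduction}(ii):
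\[
\sum_d|T(d)|\ll Z^5B^{2+\eps}\log2L\ll X^{5/6+\eps}D^{1/2}.
\]
Theorem \ref{thm:level} is proved. \qed

\section{Brun's sieve}\label{sec:sieve}

Here we prove \eqref{eq:upper}. We use Brun's truncation of the M\"obius
function (see \cite[Chapter 2]{HR}). No parity condition is needed, because the
error will be estimated in absolute value. Put
\[
z=X^{1/55},\qquad z_1=\dots=z_{10}=z,\qquad z_{10+m}=z^{(8/9)^m}\quad(m\ge1).
\]
Order the primes of $\M$ by norm, breaking ties arbitrarily, and write $\succ$
for this order. Let $\mathcal D$ be the set of products $p_1\cdots p_r$, with
$r\ge0$, such that $p_1\succ\dots\succ p_r$ and $\N(p_i)\le z_i$ for every $i$.
Define
\[
w(c)=\sum_{d\mid c,\ d\in\mathcal D}\mu(d).
\]
Every $d\in\mathcal D$ has $\N(d)\le\prod_i z_i=z^{18}=X^{18/55}$. So Theorem
\ref{thm:level} gives
\begin{equation}\label{eq:sieved}
\sum_c w(c)\,s(1,c)\,g\Big(\frac{\N(c)}X\Big)=\sum_{d\in\mathcal D}\mu(d)T(d)
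\ll X^{329/330+\eps}.
\end{equation}
Let $\chi$ be the indicator function of the rough elements. In view of
\eqref{eq:sieved} and Lemma \ref{lem:weil}, the bound \eqref{eq:upper} follows
from the next lemma.

\begin{lemma}\label{lem:defect}
We have
\[
\limsup_{X\to\infty}\ \frac{\log X}X\sum_{X\le\N(c)\le2X}
2^{\nu(c)}\,|\chi(c)-w(c)|<\frac1{25}.
\]
\end{lemma}

\begin{proof}
Suppose that $c$ has $k$ distinct prime factors of norm at most $z$. Then
$\chi(c)$ is the sum of $\mu(d)$ over all products $d=p_1p_2\cdots$ of these
primes, with $p_1\succ p_2\succ\cdots$. For $d\notin\mathcal D$, let $r$ be the
first index with $\N(p_r)>z_r$; necessarily $r>10$. Group these $d$ according
to $p_1,\dots,p_r$. The sum of $\mu(d)$ over a group is $(-1)^r$ if $p_r$ is
the least prime factor of $c$, and is $0$ otherwise. Hence
\[
|\chi(c)-w(c)|\le\sum_r\binom kr\le\sum_r5^{-r}6^k,
\]
where $r$ runs over the integers $r>10$ such that $c$ has no prime factor of
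norm at most $z_r$. It follows that
\begin{equation}\label{eq:majorant}
2^{\nu(c)}\,|\chi(c)-w(c)|\le\sum_{m\ge1}5^{-10-m}\rho_m(c),
\end{equation}
where
\[
\rho_m(c)=\prod_{p\mid c}\rho_m(p),\qquad
\rho_m(p)=\begin{cases}
0&\text{if }\N(p)\le z_{10+m},\\
12&\text{if }z_{10+m}<\N(p)\le z,\\
2&\text{if }\N(p)>z.
\end{cases}
\]

We sum $\rho_m$ by Chebyshev's device, as in \cite[Chapter 0]{HT}. If $n$ is a
prime power, then $\rho_m(bn)\le12\rho_m(b)$, and $\rho_m(bn)=0$ unless
$\N(n)>z_{10+m}$. The identity $\log\N(c)=\sum_{bn=c}\Lambda(n)$, with
$b,n\in\M$, therefore gives for fixed $m$
\begin{align*}
(\log X)\sum_{X\le\N(c)\le2X}\rho_m(c)
&\le12\sum_{\N(b)\le2X}\rho_m(b)
   \sum_{z_{10+m}<\N(n)\le2X/\N(b)}\Lambda(n)\\
&\le(1+o(1))\,24X\exp\Big(\sum_{\N(p)\le2X}\frac{\rho_m(p)}{\N(p)-1}\Big)\\
&\le(1+o(1))\,24X\cdot55^2\,(9/8)^{12m}.
\end{align*}
The second line uses the prime ideal theorem and the Euler product for
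$\sum_b\rho_m(b)/\N(b)$. The third uses Mertens' formula. The same bounds hold
uniformly in $m$ with $O(1)$ in place of $1+o(1)$, because
$\sum_{\N(n)\le x}\Lambda(n)\ll x$ and
\[
\sum_{v<\N(p)\le z}\frac1{\N(p)-1}\le\log\frac{\log z}{\log v}+O(1)
\qquad(1<v\le z).
\]
Now $(9/8)^{12}=4.10\ldots<25/6$. By \eqref{eq:majorant} and dominated
convergence, the upper limit in the lemma is at most
\[
\frac{24\cdot55^2}{5^{10}}\sum_{m\ge1}\Big(\frac56\Big)^m
=\frac{72600}{1953125}<\frac1{25}.\qedhere
\]
\end{proof}

\section{The vertical law and the lower bound}\label{sec:vertical}

It remains to prove \eqref{eq:lower}. Define a continuous function on $[-2,2]$
by
\[
\phi(x)=\max\big(\tfrac56+\log|x|,\,-4\big),\qquad\phi(0)=-4,
\]
and put $\delta=\exp(-3/2)>0.22$. For $x_1,x_2,x_3\in[-2,2]$ we have
\begin{equation}\label{eq:tangent}
|x_1x_2x_3|\ge\delta\,\big(\phi(x_1)+\phi(x_2)+\phi(x_3)\big).
\end{equation}
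Indeed $\phi<2$, so the right side is negative if some $\phi(x_i)$ equals $-4$.
Otherwise \eqref{eq:tangent} is the inequality $v\ge1+\log v$ for
$v=|x_1x_2x_3|/\delta$. The Fourier series
$\log|2\cos\theta|=\cos2\theta-\frac12\cos4\theta+\cdots$ shows that
\begin{equation}\label{eq:mean}
\frac2\pi\int_0^\pi\phi(2\cos\theta)\sin^2\theta\,d\theta
\ge\frac56-\frac12=\frac13 .
\end{equation}

Let $\mathcal P$ be the set of primes $p\in\M$ of degree one with
$X^{1/10}\le\N(p)\le X^{9/20}$. Put $\phi_p(n)=\phi(s(\bar n,p))$ if
$p\nmid n$, and $\phi_p(n)=-4$ if $p\mid n$. For all
$p_1,p_2,p_3\in\mathcal P$,
\[
|s(1,p_1p_2p_3)|\ge
\delta\,\big(\phi_{p_1}(p_2p_3)+\phi_{p_2}(p_1p_3)+\phi_{p_3}(p_1p_2)\big).
\]
For distinct primes this follows from \eqref{eq:mult} and \eqref{eq:tangent},
and in the other cases the right side is negative. Each product $p_1p_2p_3$ is
rough and arises from at most six ordered triples. By symmetry,
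\begin{equation}\label{eq:bilinear}
\sum_{c\ \mathrm{rough}}|s(1,c)|\,g\Big(\frac{\N(c)}X\Big)\ge
\frac\delta2\sum_{p\in\mathcal P}\sum_n a_n\,\phi_p(n)\,
g\Big(\frac{\N(pn)}X\Big),
\end{equation}
where $a_n\le2$ is the number of pairs $(p_2,p_3)\in\mathcal P^2$ with
$p_2p_3=n$.

Expand $\phi_p(n)=\sum_{b\bmod p}\hat\phi_p(b)\,e(bn/p)$. Parseval's identity
gives $\sum_b|\hat\phi_p(b)|^2\le16$. By Theorem \ref{thm:katz} and
\eqref{eq:mean}, we have $\hat\phi_p(0)\ge\frac13-o(1)$, uniformly for
$p\in\mathcal P$.

For the terms with $p\nmid b$ we use the large sieve in $R$ \cite{Hux}: for
$H,N\ge1$ and any complex numbers $\beta_n$,
\[
\sum_{\N(p)\le2H}\ \sum_{\substack{b\bmod p\\ p\nmid b}}
\Big|\sum_{\N(n)\le N}\beta_n\,e\Big(\frac{bn}p\Big)\Big|^2
\ll(N+H^2)\sum_{\N(n)\le N}|\beta_n|^2 .
\]
Consider a range $H\le\N(p)<2H$, with $X^{1/10}\le H\le X^{9/20}$. In it we may
impose $\N(n)\le2X/H$. Mellin inversion writes $g(x)$ as the integral of
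$x^{i\tau}$ against a fixed integrable function of the real variable $\tau$,
and this separates $p$ from $n$. Apply the Cauchy--Schwarz inequality in
$(p,b)$, and then the large sieve with $\beta_n=a_n\N(n)^{i\tau}$. The range
contributes
\[
\ll H^{1/2}\Big(\Big(\frac XH+H^2\Big)\frac XH\Big)^{1/2}
\ll XH^{-1/2}+X^{1/2}H\ll X^{19/20}.
\]
Hence the right side of \eqref{eq:bilinear} is at least
\begin{equation}\label{eq:final}
\Big(\frac\delta6-o(1)\Big)\Sigma-O(X^{19/20}\log X),\qquad
\Sigma=\sum_{p_1,p_2,p_3\in\mathcal P}g\Big(\frac{\N(p_1p_2p_3)}X\Big).
\end{equation}

To estimate $\Sigma$, write $\N(p_2)=X^x$ and $\N(p_3)=X^y$. Let $\mathcal T$
be the open triangle in which $x$, $y$ and $1-x-y$ are all less than $9/20$.
Its area is $49/800$, and on it these three numbers all exceed $1/10$. For
$(x,y)$ in a compact subset of $\mathcal T$, the prime ideal theorem shows that
the sum over $p_1$ equals
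\[
\Big(\int g+o(1)\Big)\frac X{\N(p_2p_3)\,(1-x-y)\log X}.
\]
Sum over $p_2$ and $p_3$ by Mertens' formula, and let the compact subset exhaust
$\mathcal T$. Since $xy(1-x-y)\le1/27$, we obtain
\[
\liminf_{X\to\infty}\frac{\log X}X\,\Sigma
\ge\frac9{10}\iint_{\mathcal T}\frac{dx\,dy}{xy(1-x-y)}
\ge\frac9{10}\cdot27\cdot\frac{49}{800}>1.4 .
\]
As $0.22\cdot1.4/6>1/20$, the bound \eqref{eq:lower} follows from
\eqref{eq:bilinear} and \eqref{eq:final}. The proof of Theorem \ref{thm:main}
is complete. \qed

\end{document}
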